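\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Weakly coupled Dirac eigenvalues]{Elementary proofs of the weak coupling asymptotics for one-dimensional Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

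\begin{abstract}
We give short proofs of the two theorems of Aldunate, Gonz\'alez-Brantes and Van Den Bosch on weakly coupled eigenvalues of massive Dirac operators on the line. For Hermitian potentials with a Coulomb tail, the logarithmic asymptotics follows from one explicit approximate eigenfunction. No min-max principle and no result on Schr\"odinger operators is needed, and only one entry of the potential has to decay. For non-Hermitian potentials with a finite second moment, the two-term expansion is read off from one Volterra equation, which also excludes embedded eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $m>0$ and a potential $V=(V_{jk})\in L^1_{\mathrm{loc}}(\R,\C^{2\times2})$. With $\sigma_j$ the Pauli matrices, let
\[
H_\eps=D_m-\eps V,\qquad
D_m=i\sigma_2\partial_x+m\sigma_3=\begin{pmatrix} m&\partial_x\\-\partial_x&-m\end{pmatrix}.
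\]
The domain of $H_\eps$ consists of the locally absolutely continuous $\psi\in L^2(\R,\C^2)$ with $(D_m-\eps V)\psi\in L^2$. If $V$ is bounded and Hermitian, this domain is $H^1$ and $H_\eps$ is self-adjoint. Our subject is the eigenvalues that leave the thresholds $\pm m$ when $\eps>0$ is small.

\medskip

The model for such results is the theory of weakly coupled Schr\"odinger operators \cite{Simon,Klaus,BGS,AHS}; see \cite{BHSW} for complex potentials. We record its leading-order statements for comparison. They enter only the proof of Proposition~\ref{prop:comparison}.

\begin{theorem}[\cite{BGS}, Theorems 3.1 and 3.2; \cite{AHS}, Theorem 2.1]\label{thm:schrodinger}
Let $W\in L^\infty(\R,\R)$. In each of the following cases, the bottom $\lambda^{(S)}_W(\eps)$ of the spectrum of $-\frac1{2m}\partial_x^2-\eps W$ is an eigenvalue for small $\eps>0$.
\begin{enumerate}
\item[(a)] If $(1+|x|)W\in L^1$ and $\int W>0$, then $\lambda^{(S)}_W(\eps)\sim-\frac m2\eps^2(\int W)^2$.
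\item[(b)] If $W(x)=(1+|x|)^{-1}+O((1+|x|)^{-1-\nu})$ with $\nu>0$, then $\lambda^{(S)}_W(\eps)\sim-2m\eps^2\log(\eps)^2$.
\end{enumerate}
\end{theorem}

Cuenin and Siegl \cite{CS} found the leading term for Dirac operators with $V\in L^1\cap L^2$. For diagonal potentials, Amore, Fern\'andez and Jim\'enez \cite{AFJ} computed further terms by formal perturbation theory. Aldunate, Gonz\'alez-Brantes and Van Den Bosch \cite{AGV} then proved two theorems, one giving the leading term for Coulomb tails and one giving the second term for short-range, possibly non-Hermitian potentials. We know of no other proofs of these two theorems. The purpose of this note is to give simpler ones, starting with the long-range case.

\begin{theorem}\label{thm:long}
Let $V\in L^\infty(\R,\C^{2\times2})$ be Hermitian, with $|x|V_{11}(x)\to1$ as $|x|\to\infty$. For small $\eps>0$, the lowest point of $\sigma(H_\eps)\cap[0,\infty)$ is an eigenvalue, and it equals
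\[
m-2m\eps^2\log(\eps)^2+o(\eps^2\log(\eps)^2).
\]
\end{theorem}

This contains \cite[Theorem 1.3]{AGV}, where $V_{11}$ is as in Theorem~\ref{thm:schrodinger}(b) and, in addition, $(\Re V_{12})^2\le C(1+|x|)^{-1}$.

\begin{remark}\label{rem:symmetry}
We have $-\sigma_1H_\eps\sigma_1=D_m-\eps\widetilde V$ with $\widetilde V=-\sigma_1V\sigma_1$. Every statement at the threshold $m$ therefore has a counterpart at $-m$. For Theorem~\ref{thm:long}, the hypothesis becomes $|x|V_{22}(x)\to-1$.
\end{remark}

The proof in \cite{AGV} applies a min-max principle for operators with a gap to specially designed projections. It bounds the eigenvalue by those of two auxiliary Schr\"odinger operators and then takes the logarithm from Theorem~\ref{thm:schrodinger}(b). In Section~\ref{sec:long} we write down an approximate eigenfunction instead. We prescribe the \emph{ratio} of its two components to be a primitive of $\eps V_{11}$, frozen outside a large interval, and solve the second row of the Dirac equation exactly. The logarithm is the integral of $V_{11}$ over that interval.

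The Riccati equation for this ratio is an old tool of formal perturbation theory \cite{BB,CNT}. Treating a truncated Coulomb potential as a point interaction is familiar from atoms in strong magnetic fields \cite{AHS,BD}. Our observation is that the two ideas together give an error small enough for the spectral theorem to apply.

The same device also recovers the comparison result \cite[Proposition 1.4]{AGV}, which we do not need for either main theorem.

\begin{proposition}\label{prop:comparison}
Let $V$ be bounded and Hermitian, let $W=V_{11}$ be as in Theorem~\ref{thm:schrodinger}(a) or (b), and let $(\Re V_{12})^2\le C|V_{11}|$. For small $\eps>0$, $H_\eps$ has an eigenvalue $m+(1+O(\eps^{1/2}))\lambda^{(S)}_{V_{11}}(\eps)$.
\end{proposition}

\medskip

We turn to short-range potentials, which need not be Hermitian. Put $U=\int_\R V\di x$, $\Upsilon_\pm=m(\sigma_3\pm1)$ and
\begin{equation}\label{eq:F}
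F^{(\pm)}=-\frac12\iint V(x)\bigl(\sgn(x-y)\,i\sigma_2+|x-y|\Upsilon_\pm\bigr)V(y)\di y\di x.
\end{equation}

\begin{theorem}\label{thm:short}
Let $(1+x^2)V\in L^1(\R,\C^{2\times2})$. The following holds for all small $\eps>0$.
\begin{enumerate}
\item Suppose that $\Re U_{11}>0$, or that $\Re U_{11}=0$ and $\Re F^{(+)}_{11}>0$. Then $H_\eps$ has exactly one eigenvalue $z$ with $\Re z>0$, and
\[
z=m-\frac m2U_{11}^2\eps^2-mU_{11}F^{(+)}_{11}\eps^3+O(\eps^4).
\]
\item Suppose that $\Re U_{22}<0$, or that $\Re U_{22}=0$ and $\Re F^{(-)}_{22}<0$. Then $H_\eps$ has exactly one eigenvalue $z$ with $\Re z<0$, and
\[
z=-m+\frac m2U_{22}^2\eps^2+mU_{22}F^{(-)}_{22}\eps^3+O(\eps^4).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:misprints}
This is \cite[Theorem 1.5]{AGV} with two misprints corrected. As printed there, the $\eps^3$ terms have the opposite sign, and the coefficient of $\sgn(x-y)\,i\sigma_2$ in $F^{(\pm)}$ is $1$ instead of $-\frac12$. The version above is the one produced by the computation in \cite[Lemma 3.2]{AGV}, and for diagonal $V$ it agrees with \cite{AFJ}.

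The sign can be tested on $V=\diag(\one_{[0,1]},0)$, for which $U_{11}=1$ and $F^{(+)}_{11}=-m/3$. The exact equation for the eigenvalue is $\kappa=k\tan(k/2)$, with $\kappa^2=m^2-z^2$ and $k^2=(m+z)\eps-\kappa^2$. It gives $z=m-\frac m2\eps^2+\frac{m^2}3\eps^3+O(\eps^4)$.
\end{remark}

Theorem~\ref{thm:short} is proved in Section~\ref{sec:short}. The argument in \cite{AGV}, like those in \cite{Simon,CS}, factorizes $V$, invokes a Birman--Schwinger principle and removes a singular finite-rank part from the resolvent. We solve the differential equation from $-\infty$ instead. The resulting Volterra kernel is regular at the threshold, so nothing has to be removed, and one estimate covers the whole half-plane $\Re z>0$. This includes the ray $[m,\infty)$, which the Birman--Schwinger argument leaves out. The solutions we construct are the classical Jost solutions; see \cite{DT}, from which we borrow the weight, and \cite{IK} for Dirac operators. Remark~\ref{rem:domain} checks that our definition of $H_\eps$ agrees with the one in \cite{AGV}.

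Throughout, $\norm{\cdot}$ is the $L^2$ norm. Constants $C$ and error terms depend only on $m$ and $V$.

\section{The Riccati equation and the long range case}\label{sec:long}

In this section $V$ is bounded and Hermitian, and $\eps\norm V_\infty<m$. We first check that spectrum in $[0,m)$ can only consist of eigenvalues. We use a standard identity for block operator matrices (cf.\ \cite{Tretter}). For $\psi=(u,v)^T\in H^1$ and $\lambda\in\R$,
\begin{equation}\label{eq:identity}
\Re\langle\sigma_3\psi,(H_\eps-\lambda)\psi\rangle
=\int(m-\lambda-\eps V_{11})|u|^2+\int(m+\lambda+\eps V_{22})|v|^2 .
\end{equation}
The off-diagonal entries of $H_\eps$ drop out because they are adjoint to each other.

\begin{lemma}\label{lem:gap}
If $V_{11}$ tends to zero at infinity or is integrable, then $H_\eps$ has no essential spectrum in $[0,m)$.
\end{lemma}

\begin{proof}
Multiplication by $V_{11}$ is compact from $H^1$ to $L^2$, so by Weyl's theorem we may assume $V_{11}=0$. For $\lambda\in[0,m)$, \eqref{eq:identity} then gives $\norm{(H_\eps-\lambda)\psi}\ge c\norm\psi$ with $c>0$. Hence $\lambda\notin\sigma(H_\eps)$.
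\end{proof}

The next lemma produces spectrum from an approximate solution of the Riccati equation $\cR=0$.

\begin{lemma}\label{lem:riccati}
Let $z\in\R$ and let $r:\R\to\R$ be bounded and Lipschitz. Set
\begin{align*}
u(x)&=\exp\Bigl(-\int_0^x\bigl((m+z)r+\eps V_{21}+\eps V_{22}r\bigr)\di y\Bigr),\\
\cR&=r'-\eps V_{11}+(m-z)-(m+z)r^2-2\eps r\Re V_{12}-\eps r^2V_{22}.
\end{align*}
If $u\in L^2$, then $\dist(z,\sigma(H_\eps))\le\norm{\cR u}/\norm u$.
\end{lemma}

\begin{proof}
The spinor $\psi=(u,ru)^T$ is in $H^1$ and $\norm\psi\ge\norm u$. Inserting the formula for $u'$, we find
\[
(H_\eps-z)\psi=
\begin{pmatrix}(ru)'+(m-z-\eps V_{11}-\eps V_{12}r)u\\
-u'-((m+z)r+\eps V_{21}+\eps V_{22}r)u\end{pmatrix}
=\begin{pmatrix}\cR u\\0\end{pmatrix}.
\]
The claim follows from the spectral theorem.
\end{proof}

We will also use the inequality
\begin{equation}\label{eq:sobolev}
\norm u_\infty^2\le\norm u\,\norm{u'},\qquad u\in H^1(\R).
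\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $L=\eps^{-1}|\log\eps|^{-3/2}$ and
\begin{equation}\label{eq:ratio}
s=\frac\eps2\int_{-L}^LV_{11}(y)\di y,\qquad
r_0(x)=\frac\eps2\int_{-L}^L\sgn(x-y)V_{11}(y)\di y .
\end{equation}
Both $\int_{-L}^LV_{11}$ and $\int_{-L}^L|V_{11}|$ are asymptotic to $2\log L\sim2|\log\eps|$. Hence $r_0=O(s)$ and
\begin{equation}\label{eq:scales}
s\sim\eps|\log\eps|,\qquad sL\to0,\qquad
\eps\sup_{|x|>L}|V_{11}(x)|=O(\eps/L)=o(s^2).
\end{equation}
In particular $\eps=o(s)$.

\medskip
\noindent\textbf{Existence.}
Define $z$ by $m-z=(m+z)s^2$, so that $z=m-2ms^2+O(s^4)$. We apply Lemma~\ref{lem:riccati} with $r=r_0$. For $\pm x>L$ we have $r=\pm s$, so $u'/u=\mp(m+z)s+O(\eps)$ and $u$ decays exponentially. Since $r'=\eps V_{11}\one_{|x|\le L}$,
\[
\cR=(m+z)(s^2-r^2)-\eps V_{11}\one_{|x|>L}+O(\eps s)
=O(s^2)\one_{|x|\le L}+o(s^2),
\]
uniformly in $x$. Moreover $|u'|\le Cs|u|$ on $\R$, so \eqref{eq:sobolev} gives
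\[
\int_{-L}^L|u|^2\le2L\norm u_\infty^2\le CsL\norm u^2=o(1)\norm u^2.
\]
Thus $\norm{\cR u}=o(s^2)\norm u$, and $\sigma(H_\eps)$ contains a point $m-2ms^2+o(s^2)$. By Lemma~\ref{lem:gap} this point is an eigenvalue. As $s\sim\eps|\log\eps|$, this already proves \cite[Theorem 1.3]{AGV}.

\medskip
\noindent\textbf{Lower bound.}
It remains to show that every eigenvalue $\lambda\in[0,m)$ satisfies $m-\lambda\le(2m+o(1))s^2$. Let $(u,v)^T$ be an eigenfunction. By \eqref{eq:identity}, $u\ne0$, and we normalize $\norm u=1$. The function $p=m+\lambda+\eps V_{22}$ satisfies $0<p\le2m+C\eps$. Put $t=\norm{pv}$. The second row of the eigenvalue equation gives $\norm{u'}\le t+C\eps$. Using \eqref{eq:identity}, then \eqref{eq:sobolev} on $|x|\le L$ and \eqref{eq:scales} on $|x|>L$, we obtain
\[
m-\lambda=\eps\int V_{11}|u|^2-\int p|v|^2
\le(2+o(1))st+o(s^2)-\frac{t^2}{2m+C\eps}.
\]
The maximum of the right-hand side over $t$ is $(2m+o(1))s^2$.
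\end{proof}

For the comparison result, we take the ratio from the Schr\"odinger ground state.

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Define $s$ and $r_0$ by \eqref{eq:ratio}, with $L=\infty$ in case (a) and $L$ as above in case (b). In both cases $\eps$, $r_0$ and $\eps\int_{-L}^L|V_{11}|$ are $O(s)$, and $\eps V_{11}\one_{|x|>L}=O(s^2)$. By Theorem~\ref{thm:schrodinger}, $E=-\lambda^{(S)}_{V_{11}}(\eps)\sim2ms^2$.

Let $h\in H^2$ be the positive ground state and $\rho=-h'/(2mh)$. Then
\[
\rho'=2m\rho^2-E+\eps V_{11},
\]
so $w=\rho-r_0$ satisfies $w'\ge mw^2-Cs^2$. If the right-hand side were positive at some point, $w$ would blow up at a finite distance from it: to the right if $w>0$ there, and to the left if $w<0$. Hence $w$ and $\rho$ are $O(s)$.

We apply Lemma~\ref{lem:riccati} with $z=m-E$ and $r=\rho+\eps^{1/2}s\tanh(sx)$. Here
\[
|u(x)|=\Bigl(\frac{h(x)}{h(0)}\Bigr)^{\frac{m+z}{2m}}
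\cosh(sx)^{-(m+z)\eps^{1/2}}\,
\ee{-\eps\int_0^x(\Re V_{12}+rV_{22})}.
\]
The first factor is bounded. By Cauchy--Schwarz, $\int_0^x\Re V_{12}=o(|x|)$ as $|x|\to\infty$, and $\eps rV_{22}=O(\eps s)$. The second factor therefore dominates the third, and $u\in L^2$.

The equation for $\rho$ gives $\cR=-2\eps r\Re V_{12}+O(\eps^{1/2}s^2)$. Again $|u'|\le Cs|u|$, so $\eps\int|V_{11}||u|^2\le Cs^2\norm u^2$ by \eqref{eq:sobolev}. With the hypothesis on $V_{12}$, this yields $\norm{\cR u}\le C\eps^{1/2}s^2\norm u$. By Lemmas~\ref{lem:riccati} and~\ref{lem:gap}, there is an eigenvalue within $C\eps^{1/2}E$ of $m-E$.
\end{proof}

\section{A Volterra equation and the proof of Theorem~\ref{thm:short}}\label{sec:short}

The substitution in Remark~\ref{rem:symmetry} turns $U_{11}$ into $-U_{22}$ and $F^{(+)}_{11}$ into $-F^{(-)}_{22}$, so it suffices to prove part (1). With $J=-i\sigma_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the eigenvalue equation reads
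\begin{equation}\label{eq:ode}
\psi'=J(z-m\sigma_3+\eps V)\psi,
\end{equation}
and \eqref{eq:F} gives
\begin{equation}\label{eq:F11}
F^{(+)}_{11}=\iint\Bigl(\sgn(x-y)\frac{V_{12}(x)+V_{21}(x)}2-m|x-y|V_{11}(x)\Bigr)V_{11}(y)\di y\di x.
\end{equation}
The function $\exp\bigl(\frac\eps2\int_0^x(V_{21}-V_{12})\bigr)$ and its reciprocal are bounded. Multiplying $\psi$ by it replaces $V$ by $\frac12(V+V^T)$ in \eqref{eq:ode}, which changes neither $U_{11}$ nor $F^{(+)}_{11}$. We may thus assume $V=V^T$. Then the matrix in \eqref{eq:ode} is traceless, so the determinant of any two solutions is constant.

As in Section~\ref{sec:long}, we use a parameter $s$ with $m-z=(m+z)s^2$ (up to a factor $i$, it is the reciprocal of the variable $\zeta$ of \cite{CLT,CS}). For $s\in S=\{|s|<1,\ \Re s\ge0\}$, put
\[
z=m\frac{1-s^2}{1+s^2},\qquad \kappa=(m+z)s=\frac{2ms}{1+s^2},\qquad
e_\pm=\begin{pmatrix}1\\\pm s\end{pmatrix}.
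\]
The map $s\mapsto z$ sends $S$ onto the half-plane $\Re z>0$, and $\Re\kappa$ is a positive multiple of $\Re s$. For $\eps=0$, the functions $\ee{\mp\kappa x}e_\pm$ solve \eqref{eq:ode}.

Substituting $\psi=\ee{\kappa x}\phi$ in \eqref{eq:ode} gives
\[
\phi'=N\phi+\eps JV\phi,\qquad N=-(m+z)\begin{pmatrix}s&1\\s^2&s\end{pmatrix}.
\]
Since $Ne_-=0$, this equation is satisfied by any solution of
\begin{equation}\label{eq:volterra}
\phi=e_-+\eps T\phi,\qquad (T\phi)(x)=\int_{-\infty}^xK(x-y)V(y)\phi(y)\di y,
\end{equation}
where $K(t)=\ee{tN}J$. From $N^2=-2\kappa N$ and $NJ=-(m+z)e_+e_-^T$ we get
\begin{equation}\label{eq:kernel}
K(t)=J-(m+z)g(t)\,e_+e_-^T,\qquad g(t)=\int_0^t\ee{-2\kappa\tau}\di\tau .
\end{equation}
For $t\ge0$ we have $|g(t)|\le t$ and $|\kappa g(t)|\le1$. As $m+z=2m-\kappa s$, it follows that $|K(t)|\le C(1+t)$, uniformly in $s\in S$.

Write $x_\pm=\max(\pm x,0)$ and consider the continuous functions for which $\norm\phi_*=\sup_x|\phi(x)|/(1+x_+)$ is finite. Since $1+x-y\le(1+x_+)(1+y_-)$,
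\begin{equation}\label{eq:Tbound}
|(T\phi)(x)|\le C(1+x_+)\norm\phi_*\int_{-\infty}^x(1+|y|)|V(y)|\di y .
\end{equation}
So $T$ is bounded in this norm, uniformly in $s\in S$. For small $\eps$, the series $\phi=\sum_{n\ge0}\eps^nT^ne_-$ solves \eqref{eq:volterra}, and $\phi(x)\to e_-$ as $x\to-\infty$. We define
\begin{equation}\label{eq:f}
f(s)=\frac\eps2\int e_+^TV\phi\di x=\frac12\sum_{n\ge0}\eps^{n+1}\int e_+^TV\,T^ne_-\di x .
\end{equation}
The $n$-th term is bounded by $(C\eps)^{n+1}$ on $S$ and is holomorphic in the interior of $S$. Hence $f=O(\eps)$ on $S$, and $f$ is holomorphic in the interior.

\begin{lemma}\label{lem:criterion}
For small $\eps>0$ and all $s\in S$, the number $z$ is an eigenvalue of $H_\eps$ if and only if $\Re s>0$ and $f(s)=s$.
\end{lemma}

\begin{proof}
The solution $\psi_-=\ee{\kappa x}\phi$ is bounded on $(-\infty,0)$. The reflection $\psi(x)\mapsto\sigma_3\psi(-x)$ replaces $V$ by $\sigma_3V(-x)\sigma_3$ in \eqref{eq:ode}. The same construction for that potential thus yields a solution $\psi_+$ of \eqref{eq:ode} with $\ee{\kappa x}\psi_+(x)\to e_+$ as $x\to+\infty$.

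If $\psi$ is an eigenfunction, each constant $\det(\psi,\psi_\pm)$ is square integrable on a half-line, hence zero. So $\psi$ is a multiple of both $\psi_-$ and $\psi_+$, and $\psi_-\in L^2$ forces $\Re\kappa>0$. Conversely, if $\Re\kappa>0$ and $\det(\psi_-,\psi_+)=0$, then $\psi_-$ decays exponentially at both ends and is an eigenfunction.

It remains to compute this determinant for $\Re\kappa>0$. In that case $K$ is bounded, and so is $\phi$ by \eqref{eq:volterra}. By \eqref{eq:kernel}, $\det(K(t)\xi,e_+)=\det(J\xi,e_+)=-e_+^T\xi$ for $\xi\in\C^2$. Therefore
\[
\det(\psi_-,\psi_+)=\lim_{x\to+\infty}\det(\phi(x),e_+)=2s-2f(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Since $f=O(\eps)$, all fixed points of $f$ are $O(\eps)$. For $s\in S$ with $s=O(\eps)$, the symmetry of $V$ gives
\[
e_+^TUe_-=U_{11}-s^2U_{22}=U_{11}+O(\eps^2).
\]
Also $e_\pm=(1,0)^T+O(\eps)$, and $|g(t)-t|\le|\kappa|t^2$ gives
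\begin{equation}\label{eq:Kexp}
K(t)=J-t\Upsilon_++O\bigl(\eps(1+t^2)\bigr).
\end{equation}
We insert this in the first two terms of \eqref{eq:f} and use $(1+x^2)V\in L^1$:
\[
2f(s)=\eps U_{11}+\eps^2\iint_{y<x}\bigl[V(x)\bigl(J-(x-y)\Upsilon_+\bigr)V(y)\bigr]_{11}\di y\di x+O(\eps^3).
\]
The integrand equals
\[
V_{12}(x)V_{11}(y)-V_{11}(x)V_{12}(y)-2m(x-y)V_{11}(x)V_{11}(y),
\]
so the double integral is \eqref{eq:F11}. Thus, for $s=O(\eps)$,
\begin{equation}\label{eq:fexp}
f(s)=s_0+O(\eps^3),\qquad s_0=\tfrac12\bigl(\eps U_{11}+\eps^2F^{(+)}_{11}\bigr).
\end{equation}

By hypothesis there is $c>0$ with $\Re s_0\ge2c\eps^2$ for small $\eps$. The disc $|s-s_0|\le c\eps^2$ then lies in the interior of $S$. By \eqref{eq:fexp}, it contains every fixed point of $f$, and $|f(s)-s_0|<|s-s_0|$ on its boundary. By Rouch\'e's theorem, $s-f(s)$ has exactly one zero in the disc. Lemma~\ref{lem:criterion} now shows that $H_\eps$ has exactly one eigenvalue with $\Re z>0$. It corresponds to $s=f(s)=s_0+O(\eps^3)$, whence
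\[
z=m-2ms^2+O(s^4)=m-\frac m2U_{11}^2\eps^2-mU_{11}F^{(+)}_{11}\eps^3+O(\eps^4).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:domain}
In \cite{AGV} one factorizes $V=B^*A$ with $A,B\in L^2$ and works with the operator $\widehat H_\eps$ defined by the resolvent formula
\[
(\widehat H_\eps-z)^{-1}=R+\eps RB^*(1-\eps ARB^*)^{-1}AR,\qquad R=(D_m-z)^{-1};
\]
see also \cite[Section 6]{CLT}. Take $z=m/2$ and $\eps$ small. For $\eta\in L^2$, the function $\psi=(\widehat H_\eps-z)^{-1}\eta$ satisfies $A\psi=(1-\eps ARB^*)^{-1}AR\eta\in L^2$. Hence $V\psi\in L^1$ and $\psi=R(\eta+\eps V\psi)$. So $\psi$ is locally absolutely continuous and $(D_m-\eps V-z)\psi=\eta$, that is, $\widehat H_\eps\subset H_\eps$. Now $\widehat H_\eps-z$ is surjective, while $H_\eps-z$ is injective by Lemma~\ref{lem:criterion} and the bound $f=O(\eps)$. The two operators are therefore equal.
\end{remark}

\begin{remark}
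The second moment of $V$ served only to integrate the error in \eqref{eq:Kexp}. If just $(1+|x|)V\in L^1$, dominated convergence gives \eqref{eq:fexp} with error $o(\eps^2)$. The rest of the proof is unchanged, and Theorem~\ref{thm:short} holds with $o(\eps^3)$ in place of $O(\eps^4)$, as indicated at the end of \cite{AGV}.
\end{remark}

\end{document}
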